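\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gre}{\epsilon}
\newcommand{\gs}{\sigma}

\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[A decomposition of the Belkale-Kumar product]
{A tensor product decomposition and the Belkale-Kumar product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Evens and Graham on the
Belkale-Kumar ring $(H^*(G/P),\odot_t)$. Their theorem provides a subalgebra
isomorphic to the ordinary cohomology ring $H^*(P_K/P)$, with associated
quotient $(H^*(G/P_K),\odot_0)$, where $P_K \supset P$ is a parabolic
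subgroup determined by $t$. We show that $(H^*(G/P),\odot_t)$ is in fact
the tensor product of these two rings. The proof works directly with
Schubert classes, and comes down to the fact that a block triangular matrix
has the same determinant as its block diagonal part. It uses neither Lie
algebra cohomology nor spectral sequences.
\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Let $P$ be a parabolic subgroup of a connected complex semisimple group $G$,
and put $m = \dim H^2(G/P)$. All cohomology has complex coefficients.
In their work on the eigenvalue problem, Belkale and Kumar \cite{BeKu:06}
deformed the cup product on $H^*(G/P)$ into a family of products $\odot_t$,
$t \in \C^m$. If no coordinate of $t$ vanishes, the resulting ring is
isomorphic to the usual one, and $\odot_0$ is the most degenerate member of
the family. Evens and Graham \cite{EG:13b} described the rings in between.

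To state their result, fix a maximal torus and a Borel subgroup
$H \subset B \subset P$. Order the simple roots $\ga_1, \dots, \ga_n$ so
that those of the Levi factor of $P$ are $\ga_{m+1}, \dots, \ga_n$. Given
$t \in \C^m$, set
$$
K = \{ i \le m : t_i \neq 0 \} \cup \{ m+1, \dots, n \},
$$
and let $P_K \supset P$ be the standard parabolic subgroup whose Levi factor
$L_K$ has simple roots $\ga_i$, $i \in K$. Parts (1) and (2) below are
Theorem 1.1 of \cite{EG:13b}, and part (3) strengthens them.

\begin{Thm} \label{t.main}
Let $t \in \C^m$, and give $H^*(P_K/P)$ its ordinary cup product.
\par\noindent (1) The ring $(H^*(G/P), \odot_t)$ has a graded subalgebra
$A \cong H^*(P_K/P)$.
\par\noindent (2) If $I_+$ denotes the ideal of $(H^*(G/P), \odot_t)$
generated by the positive degree part of $A$, then
$(H^*(G/P), \odot_t)/I_+ \cong (H^*(G/P_K), \odot_0)$.
\par\noindent (3) There is an isomorphism of graded algebras
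$$
(H^*(G/P), \odot_t) \cong H^*(P_K/P) \otimes (H^*(G/P_K), \odot_0).
$$
\end{Thm}

Thus, for the product $\odot_t$, the bundle $G/P \to G/P_K$ behaves as if it
were trivial. The idea of the proof is that each factor in (3) is already
present as the span of a set of Schubert classes. The ordinary cup products
of a class from one set with a class from the other form a basis of
$H^*(G/P)$, and the matrix expressing this basis in Schubert classes is
block triangular. Passing to $\odot_t$ erases the off-diagonal blocks, so the
matrix remains invertible.

The only earlier proof of (1) and (2) that we know is the one in
\cite{EG:13b}. It identifies $(H^*(G/P),\odot_t)$ with a relative Lie
algebra cohomology ring by the main theorem of \cite{EG:13a}. It then
constructs a relative Hochschild-Serre spectral sequence, with its products
and edge maps, and proves degeneration using theorems of Kostant and of
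Chevalley and Eilenberg. A tensor product decomposition appears there for
the $E_2$-term, that is, for an associated graded ring. Our argument needs
none of these steps, and we do not reprove the general results of
\cite{EG:13b} on the spectral sequence. About $\odot_t$ we use only its
definition.

Several of our ingredients have appeared before. The closest work is that of
Richmond \cite{Ric:12} and Ressayre \cite{Res:08}, who factor the nonzero
structure constants of $\odot_0$ along a fibration of flag varieties. We do
not use their formula, but parts (1) and (2) of Lemma \ref{l.weyl} occur in
\cite[Lemma 2.1 and Section 4.1]{Ric:12}. The view of the deformed product as
an associated graded product, which underlies Lemma \ref{l.rescale}, goes
back to \cite{BeKu:06} and is developed in \cite{Res:17}. Lemma
\ref{l.fibration} is classical; see \cite{DrTy:14} for an equivariant
version. Leung and Li \cite{LeLi:10} obtained a tensor product decomposition
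in a similar spirit for a filtration of quantum cohomology.

The paper is organized as follows. Section \ref{s.prelim} recalls the
definition of $\odot_t$ and standard facts about the fibration
$G/P \to G/P_K$. Section \ref{s.bk} proves Theorem \ref{t.main}.

\section{Preliminaries} \label{s.prelim}

Let $W$ be the Weyl group, with identity $e$ and length function $\ell$, and
let $W_P$ and $W_{P_K}$ be the Weyl groups of the Levi factors of $P$ and
$P_K$. Write $R^{\pm}$ for the sets of positive and negative roots, and
$\rho$ for half the sum of the positive roots. The set of minimal length
representatives of $W/W_P$ is
$$
W^P = \{ w \in W : w \ga_j \in R^+ \mbox{ for all } j > m \},
$$
and $W^{P_K} \subset W^P$ is defined in the same way using $j \in K$.

\subsection{The deformed product}
For $w \in W^P$, let $X_w$ be the closure of the Schubert cell $BwP/P$. The
classes $[X_w]$ form a basis of $H_*(G/P)$. We denote the dual basis by
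$\gre_w \in H^{2\ell(w)}(G/P)$, and write the cup product as
$\gre_u \gre_v = \sum_w c_{u,v}^w \gre_w$.

Let $x_1, \dots, x_n$ be the basis of the Lie algebra of $H$ dual to the
simple roots. For $w \in W$, define the nonnegative integers
\begin{equation} \label{e.di}
d_i(w) = \sum_{\gb \in R^+ \cap w^{-1} R^-} \gb(x_i) = \rho(x_i) - \rho(w x_i).
\end{equation}
They do not depend on $P$. The Belkale-Kumar product is given by
\begin{equation} \label{e.bk}
\gre_u \odot_t \gre_v = \sum_{w \in W^P}
\Big( \prod_{i=1}^m t_i^{\,d_i(w) - d_i(u) - d_i(v)} \Big) \, c_{u,v}^w \, \gre_w ,
\end{equation}
where $0^0 = 1$ and terms with $c_{u,v}^w = 0$ are omitted. This is the
definition in \cite[Section 6]{BeKu:06}, written in the basis $\gre_w$ as in
the introduction to \cite{EG:13a}. It makes sense for all $t \in \C^m$
precisely because
\begin{equation} \label{e.ineq}
c_{u,v}^w \neq 0 \quad \Longrightarrow \quad
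d_i(w) \ge d_i(u) + d_i(v) \quad \mbox{for } 1 \le i \le m.
\end{equation}
The inequality \eqref{e.ineq}, which the statement of Theorem \ref{t.main}
presupposes, is \cite[Proposition 17(a)]{BeKu:06}; a short proof is given in
\cite{PeSe:14}. The product $\odot_t$ is graded, commutative and associative,
with unit $\gre_e$. Indeed, when all $t_i \neq 0$ it is the cup product in a
rescaled basis, and these properties are polynomial identities in $t$.

\subsection{The fibration}
From now on we fix $t$, and hence $K$. Set
$$
U = W^{P_K}, \qquad V = W_{P_K} \cap W^P, \qquad
d(w) = \sum_{i \notin K} d_i(w).
$$

\begin{Lem} \label{l.weyl}
(1) The map $(u,v) \mapsto uv$ is a bijection $U \times V \to W^P$.
\par\noindent (2) If $u \in U$ and $v \in V$, then $d(uv) = d(u)$.
\par\noindent (3) $V = \{ w \in W^P : d(w) = 0 \}$.
\end{Lem}

\begin{proof}
(1) Each $w \in W$ is uniquely a product $uv$ with $u \in U$ and
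$v \in W_{P_K}$, and $\ell(w) = \ell(u) + \ell(v)$
\cite[Section 1.10]{Hum:90}. For $j > m$, $v \ga_j$ is a root of $L_K$, and
$u$ preserves the signs of such roots. Hence $w \in W^P$ if and only if
$v \in W^P$.

(2) If $i \notin K$, the simple reflections generating $W_{P_K}$ fix $x_i$.
So $v x_i = x_i$, and $d_i(uv) = d_i(u)$ by \eqref{e.di}.

(3) Since $d(e) = 0$, by (1) and (2) it suffices to show that $d(u) > 0$ for
$u \in U \setminus \{e\}$. Such a $u$ makes some simple root $\ga_i$
negative. Then $i \notin K$, and $d(u) \ge d_i(u) \ge \ga_i(x_i) = 1$.
\end{proof}

Let $\pi: G/P \to G/P_K$ be the projection, and let $\iota: P_K/P \to G/P$
be the inclusion of the fiber over the base point. The next lemma concerns
only the ordinary cup product.

\begin{Lem} \label{l.fibration}
(1) The classes $\iota^* \gre_v$, $v \in V$, form a basis of $H^*(P_K/P)$,
and $\iota^* \gre_w = 0$ for $w \in W^P \setminus V$.
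\par\noindent (2) For $u \in U$, the map $\pi^*$ sends the Schubert class of
$G/P_K$ indexed by $u$ to $\gre_u$.
\par\noindent (3) The products $\gre_u \gre_v$, for $(u,v) \in U \times V$,
form a basis of $H^*(G/P)$.
\end{Lem}

\begin{proof}
The fiber $P_K/P$ is the union of the Schubert cells indexed by $V$. The map
$\pi$ sends $X_{uv}$ onto the Schubert variety of $G/P_K$ indexed by $u$,
birationally if $v = e$ and with a drop in dimension otherwise. These facts
determine $\iota_*$ and $\pi_*$ on homology, and dualizing gives (1) and (2).

The Leray-Hirsch theorem \cite[Theorem 4D.1]{Hat:02} says that if finitely
many homogeneous classes on the total space of a fiber bundle restrict to a
basis of the cohomology of each fiber, then they form a basis of the
cohomology of the total space as a module over that of the base. By (1) and
the connectedness of $G$, this applies to the classes $\gre_v$, $v \in V$.
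Together with (2), it gives (3).
\end{proof}

\begin{Rem} \label{r.direct}
One can also check (3) directly. Let $N = \dim_{\C} P_K/P$, and let $\pi_!$
denote integration over the fiber. This map is $H^*(G/P_K)$-linear, lowers
degree by $2N$, and sends $a \in H^{2N}(G/P)$ to $\int_{P_K/P} \iota^* a$.
Suppose that $\sum_{v \in V} \pi^*(b_v) \gre_v = 0$, and that $y$ is a
longest element of $V$ with $b_y \neq 0$. By (1) and Poincar\'e duality on
$P_K/P$, there is a class $a$ of degree $2N - 2\ell(y)$ with
$\pi_!(\gre_v a) = \delta_{v,y}$ for all $v \in V$ with
$\ell(v) \le \ell(y)$. Multiplying the relation by $a$ and applying $\pi_!$
gives $b_y = 0$, a contradiction. So the $|W^P|$ products in (3) are
linearly independent.
\end{Rem}

\section{The Belkale-Kumar product} \label{s.bk}

In this section we find both factors of Theorem \ref{t.main}(3) inside
$(H^*(G/P), \odot_t)$, and show that multiplication identifies their tensor
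product with the whole ring.

\subsection{Two subalgebras}
We first absorb the nonzero coordinates of $t$ into the basis. For
$w \in W^P$, put
$$
\gs_w = \Big( \prod_{i \le m, \ t_i \neq 0} t_i^{\,d_i(w)} \Big) \gre_w .
$$

\begin{Lem} \label{l.rescale}
For all $u, v \in W^P$,
\begin{equation} \label{e.rescale}
\gs_u \odot_t \gs_v = \sum_{w \in W^P, \ d(w) = d(u) + d(v)} c_{u,v}^w \, \gs_w .
\end{equation}
\end{Lem}

\begin{proof}
When \eqref{e.bk} is written in the basis $\gs_w$, the powers of the nonzero
$t_i$ cancel. The factor which remains in front of $c_{u,v}^w \gs_w$ is
$\prod_{i \notin K} 0^{\,d_i(w) - d_i(u) - d_i(v)}$. By \eqref{e.ineq} the
exponents are nonnegative, so this factor is $1$ if their sum
$d(w) - d(u) - d(v)$ is zero, and is $0$ otherwise.
\end{proof}

Let $A$ be the span of the $\gs_v$ with $v \in V$, and let $D$ be the span of
the $\gs_u$ with $u \in U$. Both are graded subspaces containing the unit
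$\gs_e$.

\begin{Prop} \label{p.subalgebras}
The spaces $A$ and $D$ are subalgebras of $(H^*(G/P), \odot_t)$, and as
graded algebras,
$$
A \cong H^*(P_K/P) \quad \mbox{and} \quad D \cong (H^*(G/P_K), \odot_0).
$$
\end{Prop}

\begin{proof}
For $v, v' \in V$, equation \eqref{e.rescale} and Lemma \ref{l.weyl}(3) give
$$
\gs_v \odot_t \gs_{v'} = \sum_{w \in V} c_{v,v'}^w \, \gs_w .
$$
By Lemma \ref{l.fibration}(1), this is the multiplication table of the basis
$\iota^* \gre_v$ of $H^*(P_K/P)$.

Now let $u, u' \in U$. By Lemma \ref{l.fibration}(2), $c_{u,u'}^w$ vanishes
for $w \notin U$, and is the corresponding structure constant of
$H^*(G/P_K)$ for $w \in U$. Hence
$$
\gs_u \odot_t \gs_{u'} = \sum_{w \in U, \ d(w) = d(u) + d(u')} c_{u,u'}^w \, \gs_w .
$$
The deformation parameters for $G/P_K$ are indexed by the $i \notin K$. So
Lemma \ref{l.rescale}, applied to $G/P_K$ with parameter $0$, involves the
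same function $d$ and no rescaling. It shows that the last formula is the
multiplication table of the Schubert basis of $(H^*(G/P_K), \odot_0)$.
\end{proof}

\subsection{The tensor product decomposition}

\begin{Prop} \label{p.tensor}
The map $\mu: A \otimes D \to (H^*(G/P), \odot_t)$ given by
$\mu(a \otimes b) = a \odot_t b$ is an isomorphism of graded algebras.
\end{Prop}

\begin{proof}
Since $\odot_t$ is commutative and associative, $\mu$ is a homomorphism of
graded algebras. To see that it is bijective, use Lemma \ref{l.weyl}(1) to
define a square matrix $M$, with rows and columns indexed by $W^P$, by
$$
M_{w, \, uv} = c_{u,v}^w \qquad (w \in W^P, \ u \in U, \ v \in V).
$$
By Lemma \ref{l.fibration}(3), $\det M \neq 0$. By Lemma \ref{l.weyl},
$d(u) + d(v) = d(uv)$, so \eqref{e.ineq} shows that $M_{w, \, uv} = 0$ unless
$d(w) \ge d(uv)$. Thus, if we list $W^P$ in order of increasing $d$, then $M$
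is block triangular, with one square diagonal block for each value of $d$.

By \eqref{e.rescale}, the matrix of $\mu$ in the bases $\gs_v \otimes \gs_u$
and $\gs_w$ is obtained from $M$ by keeping the entries with $d(w) = d(uv)$
and replacing the others by $0$. It is therefore the block diagonal part of
$M$, and its determinant is $\det M \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Part (1) is contained in Proposition \ref{p.subalgebras}, and part (3)
follows from Propositions \ref{p.subalgebras} and \ref{p.tensor}. For (2),
write $A = \C \gs_e \oplus A^+$, where $A^+$ is the positive degree part.
Under $\mu$, the ideal $I_+$ corresponds to $A^+ \otimes D$. Therefore
$$
(H^*(G/P), \odot_t)/I_+ \cong (A/A^+) \otimes D \cong D
\cong (H^*(G/P_K), \odot_0),
$$
as claimed.
\end{proof}

\end{document}
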